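\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bb}{\mathcal B_N}

\title{Weak and Strong Moments from Pr\'ekopa's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhang's comparison of weak and strong moments, which
settled a conjecture of Lata{\l}a. For a log-concave vector \(X\), a seminorm
\(N\) and \(1\le p\le\infty\), we obtain
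\(\|N(X)\|_p\le\E N(X-\E X)+6s_p\), where \(s_p\) is the weak \(p\)-th moment.
Zhang's coefficient was \(1+2e\). The proof maximises one function of finitely
many variables and locates the maximum using Pr\'ekopa's theorem and Jensen's
inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a seminorm \(N\) on \(\R^d\), and write \(\bb\) for the set of linear
functionals \(u\) with \(|u|\le N\). To a random vector \(X\) in \(\R^d\) with
law \(\mu\) we attach the quantities
\[
 m=\E N(X),\qquad w=\E N(X-\E X),\qquad s_p=\sup_{u\in\bb}\|u(X)\|_p .
\]
The strong moment \(\|N(X)\|_p\) is at least \(\max\{m,s_p\}\) for \(p\ge1\).
\citet{latala} conjectured that for log-concave vectors this can be reversed
up to a universal factor. \citet[Theorem~1.1]{zhang} proved the conjecture in
the form \(\|N(X)\|_p\le w+(1+2e)s_p\le m+(2+2e)s_p\). Our purpose is to give
a simpler proof. Since \(6<1+2e\), the following statement contains Zhang's.

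\begin{theorem}\label{thm:main}
For every log-concave random vector \(X\) in \(\R^d\), every seminorm \(N\) and
every \(1\le p\le\infty\),
\begin{equation}\label{eq:main}
 \|N(X)\|_p\le\E N(X-\E X)+6s_p\le m+7s_p .
\end{equation}
\end{theorem}

\noindent We call \(X\) log-concave if
\(\mu(\theta A+(1-\theta)B)\ge\mu(A)^\theta\mu(B)^{1-\theta}\) for all compact
\(A,B\) and \(0<\theta<1\). No symmetry is assumed, and \(\mu\) may live on a
proper affine subspace.

The Euclidean case of the conjecture is due to \citet{paouris}, with a short
proof by \citet{adamczak}, and \citet{ls} treated \(\ell_r\) norms with a
constant depending on \(r\). Zhang's general proof studies the best payoff of
a random index with prescribed law and bounded mutual information. It couples
conditional laws by displacement convexity of entropy, resamples the index as
in \citet{hww}, sums over information levels, and finally removes a compact
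support assumption. A related interpolation appears in the convex-order
theorem of \citet{zhao}, which we know through the proof with dyadic sums given
by \citet[Section~4]{bm}.

Like Zhang, we bound \(\E N(Y)\) in terms of the entropy of \(Y\) relative to
\(X\), but we reach this bound differently. We replace a finite maximum of
linear functionals by a weighted soft maximum \(F\), and compare \(\E F(Y)\)
with \(\E F(Z)\), where \(Z\) is a dilate of \(X-\E X\). We maximise the
difference, plus a multiple of the temperature, over the weights and the
temperature together. Stationarity in the weights says that the Gibbs
probabilities have the same means at \(Y\) and at \(Z\). Pr\'ekopa's theorem
then makes the derivative in the temperature positive. The maximum therefore
occurs at the highest temperature allowed, where Jensen's inequality bounds it.
This argument needs no couplings, no summation over scales and no truncation
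of \(\mu\).

Several ingredients are borrowed. The inequality in
Proposition~\ref{prop:entropy}, the bound \eqref{eq:moment}, and the idea of
giving the index the same law under both measures are in \citet{zhang}.
Lemma~\ref{lem:scalar} is a variant of Zhang's Lemma~3.1 with easier numerics.
Soft maxima are a standard tool for comparing suprema; see
\citet{chatterjee}. Applying Pr\'ekopa's theorem to a perspective function is
also a known device \citep{fmw}, and \citet[Sections~4.3--4.4]{bm}, following
Zhao, use it for Gibbs probabilities together with the fact that their
gradients sum to zero. For a Gaussian reference vector, a short proof of a
convex-order comparison is given by \citet{st}; we have not consulted it and
claim no priority over its methods. Our contribution is
Lemma~\ref{lem:partition} and its use at a joint maximiser, which together
replace Lemma~2.1, Proposition~2.2 and the truncation argument in
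\citet{zhang}.

\section{Soft maxima and the entropy comparison}\label{sec:entropy}

We use two classical facts about log-concave laws. By \citet{borell}, \(\mu\)
is a point mass or has a log-concave density on the affine hull of its support,
and all its moments are finite. By \citet[Theorem~6]{prekopa}, integrating a
log-concave function over some of its variables leaves a log-concave function.
Hence, for an interval \(U\) and a bounded Borel function \(\Phi\ge0\) on
\(\R^d\times U\),
\begin{equation}\label{eq:prekopa}
 \Phi\text{ is log-concave}\quad\Longrightarrow\quad
 t\mapsto\E\Phi(X,t)\text{ is log-concave on }U.
\end{equation}

Throughout this section, \(X\) is log-concave and \(Y\) is an integrable random
vector whose law \(\nu\) has a density \(g\) with respect to \(\mu\). We fix
\(c>1\) and put
\[
 D=\E\log g(Y),\qquad Z=c(X-\E X).
\]
Thus \(D\ge0\) is the relative entropy, which we assume finite. The first
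lemma compares the mean entropies of a log-concave partition of unity at \(Y\)
and at \(Z\).

\begin{lemma}\label{lem:partition}
Let \((\pi_i)\) be finitely many positive functions on \(\R^d\) with sum one,
such that each \(\log\pi_i\) is smooth and concave with bounded gradient. Put
\(H=-\sum_i\pi_i\log\pi_i\). If \(\E\pi_i(Y)=\E\pi_i(Z)\) for all \(i\), then
\[
 \E H(Z)-\E H(Y)\le\frac{D}{c-1}.
\]
\end{lemma}

\begin{proof}
Write \(\rho_i=\E\pi_i(Y)=\E\pi_i(Z)>0\). With \(z=c\,\E X/(c-1)\), define for
\(t>0\)
\[
 Z_t=z+\frac ct(X-z),\qquad \varphi_i(t)=\log\E\bigl[\pi_i(Z_t)^t\bigr].
\]
Then \(Z_1=Z\), \(Z_c=X\) and \(\varphi_i(1)=\log\rho_i\). The perspective
\((y,t)\mapsto t\psi(y/t)\) of a concave function \(\psi\) is jointly concave.
Taking \(\psi(y)=\log\pi_i(z+cy)\) and \(y=x-z\), we see from
\eqref{eq:prekopa} that \(\varphi_i\) is concave.

Near \(t=1\), the derivative of \(\pi_i(Z_t)^t\) is dominated by a constant
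times \(1+|X|\), so
\[
 \rho_i\varphi_i'(1)
 =\E\bigl[\pi_i(Z)\log\pi_i(Z)-\langle\nabla\pi_i(Z),Z-z\rangle\bigr].
\]
The gradients sum to zero because \(\sum_i\pi_i=1\). Concavity therefore gives
\begin{equation}\label{eq:upper}
 \sum_i\rho_i\bigl(\varphi_i(c)-\varphi_i(1)\bigr)
 \le(c-1)\sum_i\rho_i\varphi_i'(1)=-(c-1)\,\E H(Z).
\end{equation}

For a lower bound, apply Jensen's inequality to the probability measure
\(\mathrm d\nu_i=\rho_i^{-1}\pi_ig\dd\mu\):
\[
 \varphi_i(c)-\varphi_i(1)=\log\int\frac{\pi_i^c}{\rho_i}\dd\mu
 \ge\log\int\frac{\pi_i^{c-1}}{g}\dd\nu_i
 \ge\int\bigl((c-1)\log\pi_i-\log g\bigr)\dd\nu_i .
\]
Multiplying by \(\rho_i\) and summing shows that the left side of
\eqref{eq:upper} is at least \(-(c-1)\,\E H(Y)-D\). This proves the lemma.
\end{proof}

For \(\lambda>0\), let \(K_\lambda=\sup_{u\in\bb}\E e^{\lambda u(X)}\). The
choice \(u=0\) shows that \(K_\lambda\ge1\). Fix also a dense sequence
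\(u_1=0,u_2,u_3,\ldots\) in \(\bb\), so that \(N=\sup_iu_i\) by the
Hahn--Banach theorem.

\begin{proposition}[Entropy comparison]\label{prop:entropy}
If \(K_\lambda<\infty\), then
\begin{equation}\label{eq:entropy}
 \E N(Y)\le cw+\frac1\lambda\left(\frac{cD}{c-1}+\log K_\lambda\right).
\end{equation}
\end{proposition}

\begin{proof}
Fix \(\ell\ge1\), \(\gamma>D/(c-1)\) and \(0<\varepsilon<1/\lambda\). For a
temperature \(\tau\in[\varepsilon,1/\lambda]\) and a probability vector
\(a=(a_1,\ldots,a_\ell)\), set
\[
 F_{\tau,a}(x)=\tau\log\sum_{i=1}^\ell a_ie^{u_i(x)/\tau},\qquad
 J(\tau,a)=\E F_{\tau,a}(Y)-\E F_{\tau,a}(Z)+\gamma\tau .
\]
The function \(F_{\tau,a}\) is convex and satisfies \(|F_{\tau,a}|\le N\). By
dominated convergence, \(J\) is continuous on its compact domain, so it attains
its maximum at some \((\tau^*,a^*)\).

We claim that \(\tau^*=1/\lambda\). Let \(I=\{i:a_i^*>0\}\), and for
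\(b\in\R^I\) put
\[
 G_{\tau,b}(x)=\tau\log\sum_{i\in I}e^{(u_i(x)+b_i)/\tau},\qquad
 \widetilde J(\tau,b)=\E G_{\tau,b}(Y)-\E G_{\tau,b}(Z)+\gamma\tau .
\]
If \(a_i\) is proportional to \(e^{b_i/\tau}\) on \(I\) and vanishes elsewhere,
then \(G_{\tau,b}-F_{\tau,a}\) is constant in \(x\), so
\(\widetilde J(\tau,b)=J(\tau,a)\). Hence the maximum of \(\widetilde J\) over
\([\varepsilon,1/\lambda]\times\R^I\) is attained at \((\tau^*,b^*)\), where
\(b_i^*=\tau^*\log a_i^*\). Consider the Gibbs probabilities
\[
 \pi_i=\exp\bigl((u_i+b_i-G_{\tau,b})/\tau\bigr),\qquad i\in I.
\]
They sum to one. Their logarithms are smooth and concave with bounded gradient,
because \(G_{\tau,b}\) is smooth, convex and Lipschitz. Direct differentiation
gives
\[
 \partial_{b_i}G_{\tau,b}=\pi_i,\qquad
 \partial_\tau G_{\tau,b}
 =\frac1\tau\Bigl(G_{\tau,b}-\sum_{i\in I}\pi_i\,(u_i+b_i)\Bigr)
 =-\sum_{i\in I}\pi_i\log\pi_i=H .
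\]
These derivatives are bounded by \(1\) and \(\log\ell\), respectively, so they
pass under the expectations. At \((\tau^*,b^*)\), the equations
\(\partial_{b_i}\widetilde J=0\) read \(\E\pi_i(Y)=\E\pi_i(Z)\).
Lemma~\ref{lem:partition} now yields
\[
 \partial_\tau\widetilde J(\tau^*,b^*)=\E H(Y)-\E H(Z)+\gamma
 \ge\gamma-\frac{D}{c-1}>0 .
\]
This is possible only if \(\tau^*\) is the right endpoint, as claimed.

For \(F=F_{1/\lambda,a^*}\) we have
\(\E e^{\lambda F(X)}=\sum_ia_i^*\E e^{\lambda u_i(X)}\le K_\lambda\). Two
applications of Jensen's inequality give
\[
 \lambda\E F(Y)-D=\E\log\frac{e^{\lambda F(Y)}}{g(Y)}\le\log K_\lambda,
 \qquad \E F(Z)\ge F(\E Z)=F(0)=0 .
\]
Thus \(\max J\le(D+\log K_\lambda+\gamma)/\lambda\). For the uniform vector
\(a\), we have
\(\max_{i\le\ell}u_i-\varepsilon\log\ell\le F_{\varepsilon,a}\le N\). Since
\(\E N(Z)=cw\), it follows that
\[
 \E\max_{i\le\ell}u_i(Y)-\varepsilon\log\ell-cw
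 \le J(\varepsilon,a)\le\frac{D+\gamma+\log K_\lambda}{\lambda}.
\]
Let \(\varepsilon\downarrow0\) and \(\gamma\downarrow D/(c-1)\), and then let
\(\ell\to\infty\) using monotone convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

One choice of \(Y\) turns Proposition~\ref{prop:entropy} into the moment bound
\begin{equation}\label{eq:moment}
 \|N(X)\|_p\le w+\frac{p+\log K_\lambda}{\lambda}
 \qquad(1\le p<\infty,\ K_\lambda<\infty).
\end{equation}
Indeed, we may assume that \(M=\|N(X)\|_p>0\), and we take \(g=(N/M)^p\). As
\(X\) has all moments, \(Y\) is integrable and \(D<\infty\). From
\(\log y\le y-1\) we get
\[
 D=p\,\E\log\frac{N(Y)}{M}\le p\left(\frac{\E N(Y)}{M}-1\right),
 \qquad\text{that is,}\qquad \E N(Y)\ge\Bigl(1+\frac Dp\Bigr)M .
\]
If \(D>0\), use \eqref{eq:entropy} with \(c=1+D/p\) to obtain
\(cM\le cw+(cp+\log K_\lambda)/\lambda\). Dividing by \(c\) gives
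\eqref{eq:moment}, since \(\log K_\lambda\ge0\). If \(D=0\), let
\(c\downarrow1\) in \eqref{eq:entropy} instead.

What remains is to estimate \(K_\lambda\), which is a question on the line. We
use the classical single-crossing comparison with an exponential tail
\citep{bmp}, started at the point \(-1\) as in \citet[Lemma~3.1]{zhang}.

\begin{lemma}\label{lem:scalar}
Let \(1\le p<\infty\) and \(\alpha=(p+1)/5\). Every real log-concave \(T\) with
\(\|T\|_p\le1\) satisfies \(\E e^{\alpha T}\le e^{\alpha+1}\).
\end{lemma}

\begin{proof}
The tail \(S(t)=\Prob(T>t)\) is log-concave, by \eqref{eq:prekopa} applied to
the indicator of \(\{(x,t):x>t\}\). We may assume that \(q=S(-1)>0\), since
otherwise \(T\le-1\) almost surely. Writing \(T_+=\max\{T,0\}\), we have
\(\E T_+^p\le1-\Prob(T\le-1)=q\).

Put \(\kappa=(p+1)/4\ge1/2\) and \(\Delta(t)=S(t)-qe^{-\kappa(t+1)}\). For
real \(k\ge1\),
\begin{equation}\label{eq:crossing}
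 k\int_0^\infty t^{k-1}\Delta(t)\dd t
 =\E T_+^k-q\,\Gamma(k+1)\kappa^{-k}e^{-\kappa}.
\end{equation}
This is negative at \(k=p\), because Stirling's inequality
\(\Gamma(x)\ge\sqrt{2\pi/x}\,(x/e)^x\) at \(x=4\kappa\) gives
\[
 \Gamma(p+1)\kappa^{-p}e^{-\kappa}
 \ge\sqrt{\pi\kappa/2}\,\bigl(256e^{-5}\bigr)^\kappa\ge\sqrt{64\pi e^{-5}}>1 .
\]
Since \(e^{\kappa t}S(t)\) is log-concave, the set
\(\{t\ge-1:\Delta(t)\ge0\}\) is an interval containing \(-1\). It is bounded,
since \eqref{eq:crossing} is negative at \(k=p\). So there is \(t_0\ge0\) such
that \(t^{k-p}\Delta(t)\le t_0^{k-p}\Delta(t)\) for all \(t>0\) and \(k>p\).
Integrating against \(t^{p-1}\) shows that \eqref{eq:crossing} is nonpositive
for \(k>p\).

Thus \(\E T_+^k\le k!\,\kappa^{-k}e^{-1/2}\) for integers \(k>p\), while
\(\E T_+^k\le1\) for \(1\le k\le p\). As \(\alpha/\kappa=4/5\) and
\(e^\alpha\ge7/5\), the exponential series gives
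\[
 \E e^{\alpha T}\le\E e^{\alpha T_+}
 \le e^\alpha+e^{-1/2}\sum_{k\ge2}\Bigl(\frac45\Bigr)^k
 <e^\alpha+2\le\frac{17}{7}\,e^\alpha<e^{\alpha+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inequality in \eqref{eq:main} holds because \(w\le m+N(\E X)\) and
\(N(\E X)=\sup_i\E u_i(X)\le s_p\). If \(p=\infty\) or \(s_p=0\), then
\(N(X)=\sup_iu_i(X)\le s_p\) almost surely, and the first inequality is clear.

Otherwise, take \(\lambda=(p+1)/(5s_p)\). For \(u\in\bb\), the variable
\(T=u(X)/s_p\) is log-concave, being a linear image of \(X\), and
\(\|T\|_p\le1\). Lemma~\ref{lem:scalar} gives
\(\log K_\lambda\le1+\lambda s_p\), so by \eqref{eq:moment},
\[
 \|N(X)\|_p\le w+\frac{p+1}{\lambda}+s_p=w+6s_p. \qedhere
\]
\end{proof}

\begin{remark}
Minimising \eqref{eq:entropy} over \(c>1\) gives
\(\lambda\E N(Y)\le\log K_\lambda+(\sqrt D+\sqrt{\lambda w})^2\). This is the
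entropy form of the Laplace comparison in \citet[Proposition~2.3]{zhang}, with
the same constants. In particular, the tail comparison deduced from it in
\citet[Corollary~2.4]{zhang} also follows from Section~\ref{sec:entropy}.
\end{remark}

\end{document}
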